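\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\bra}[1]{{\left\langle #1 \right|}}
\newcommand{\ket}[1]{{\left| #1 \right\rangle}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Nm}{\mathcal{N}_{\mathrm{m}}}

\begin{document}

\title{Convex-roof extended negativity of bipartite states\\
with hyperoctahedral, orthogonal, or symplectic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a closed formula, in every dimension, for the convex-roof extended
negativity of all states invariant under simultaneous signed permutations.
This three-parameter family contains the isotropic states, the Werner states,
and all $O\otimes O$-invariant states, including the region which the method
of Vollbrecht and Werner leaves undetermined. The proof rests on a
majorization relation between the Schmidt coefficients of a pure state and
those of its symmetric part. We also evaluate the measure for all
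symplectically invariant states, among which are bound entangled states.
\end{abstract}

\maketitle

\section{Introduction}

Many measures of mixed-state entanglement are defined by a minimization over
pure-state decompositions. Such a measure can vanish exactly on the separable
states, but beyond two qubits~\cite{Wootters} the minimization has been
carried out only for special families. The negativity~\cite{VidalW},
\begin{equation}
\mathcal{N}(\rho)=\frac{\|\rho^{T_B}\|_1-1}{d-1}
\end{equation}
for a state $\rho$ in a $d\otimes d$ system, has the opposite character. It is
easy to compute, but it misses the entanglement of states with positive partial
transposition (PPT). Lee, Chi, Oh, and Kim~\cite{LCOK} therefore introduced its
convex roof $\Nm$, the {\em convex-roof extended negativity} (CREN), and proved
that it is an entanglement monotone.

We identify a vector $\ket{\Psi}=\sum_{k,l=0}^{d-1}X_{kl}\ket{kl}$ with the
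matrix $X$, whose singular values are the Schmidt coefficients. For a unit
vector, $1+(d-1)\mathcal{N}=\|X\|_1^2$. It is thus convenient to work with
\begin{equation}
\Lambda(\rho)\equiv 1+(d-1)\Nm(\rho)=\min\sum_a p_a\|X_a\|_1^2,
\label{eq:Lambda}
\end{equation}
where the minimum is over all decompositions
$\rho=\sum_a p_a\ket{\Psi_a}\bra{\Psi_a}$. Let
$\ket{\Psi_{kl}^\pm}=(\ket{kl}\pm\ket{lk})/\sqrt2$ and
$\ket{\Phi^+}=\sum_k\ket{kk}/\sqrt d$, and define the projections
\begin{gather}
\Pi_\pm=\sum_{k<l}\ket{\Psi_{kl}^\pm}\bra{\Psi_{kl}^\pm},\qquad
\Phi=\ket{\Phi^+}\bra{\Phi^+},\nonumber\\
Q=\sum_k\ket{kk}\bra{kk}.
\end{gather}
To each state we attach the three numbers
\begin{equation}
W=\tr\rho\Pi_-,\quad F=\tr\rho\Phi,\quad D=\tr\rho Q,
\end{equation}
which range over the tetrahedron $0\le F\le D\le 1-W\le1$. The formulae of
Ref.~\cite{LCOK} read $\Lambda=\max\{1,dF\}$ for isotropic states and
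$\Lambda=\max\{1,2W\}$ for Werner states.

Both formulae come from the symmetry method of Terhal, Vollbrecht, and
Werner~\cite{TV,VollbrechtW}. The natural common extension of the two families
is the triangle of $O\otimes O$-invariant states. Vollbrecht and
Werner~\cite{VollbrechtW} computed the entanglement of formation on the two
parts of this triangle that reduce to Werner or isotropic states. Girard and
Gour~\cite{GG} extended the reduction to general convex roofs, and recorded the
remaining part, called region C, as open. They also left open a region of the
phase-permutation Werner states~\cite{DSSTT}. A third two-parameter family,
the axisymmetric states, was treated exactly in Refs.~\cite{ES,ETS}. All three
families consist of states invariant under $U\otimes U$ for every signed
permutation matrix $U$. We call such states {\em hyperoctahedral}; their
separability was settled in Ref.~\cite{PJPY}. Schmidt numbers are known under
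orthogonal and symplectic symmetry~\cite{PY,Park}, and the CREN of general
states has been bounded from below in several ways~\cite{LYF,Antipin,XCF}.
We know of no evaluation of the CREN in the two open regions.

In this paper, we show that for every $d\ge2$ and every hyperoctahedral state,
$\Lambda$ is equal to
\begin{align}
L(W,F,D)=\max\{&1,\ dF,\ 2W,\ 2D-dF,\nonumber\\
&2-2W-dD,\nonumber\\
&dF+4W-2+\kappa\},
\label{eq:L}
\end{align}
where $\kappa=0$ for even $d$, and
\begin{equation}
\kappa=\frac2d\left(\sqrt F-\sqrt{(d-1)(1-W-F)}\right)_+^2
\label{eq:kappa}
\end{equation}
for odd $d$, with $(x)_+=\max\{x,0\}$. The last two entries of
Eq.~(\ref{eq:L}) are the new ones, and they determine the CREN in the two open
regions. We also show that $\Lambda\ge L$ for all states, so that $L$ is the
best possible lower bound in terms of $W$, $F$, and $D$.

The paper is arranged in the following way. Section~\ref{Sec:bounds} proves the
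lower bound. Section~\ref{Sec:symmetric} constructs decompositions which attain
it, compares the result with the original negativity, and treats the symplectic
states. Section~\ref{Sec:Conclusion} contains a summary.

\section{Lower bounds for arbitrary states}\label{Sec:bounds}

In this section, we prove that
\begin{equation}
\Lambda(\rho)\ge L(W,F,D)
\label{eq:lower}
\end{equation}
for every state $\rho$ in a $d\otimes d$ system. The function $L$ is convex.
Indeed, all its entries are affine apart from $\kappa$, and $\kappa$ is convex
because, for $x,y\ge0$,
\begin{equation}
(\sqrt x-\sqrt y)_+^2=\sup_{0\le\lambda<1}
\lambda\left(x-\frac{y}{1-\lambda}\right).
\end{equation}
By Eq.~(\ref{eq:Lambda}) it is therefore enough to consider pure states.

Let $X$ have Hilbert--Schmidt norm $\|X\|_2=1$, and let $S=(X+X^T)/2$ be its
symmetric part. Then
\begin{gather}
\Lambda=\|X\|_1^2,\qquad 1-W=\|S\|_2^2,\nonumber\\
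dF=|\tr S|^2,\qquad D=\sum_k|S_{kk}|^2 .
\label{eq:pure}
\end{gather}
The triangle inequality gives
\begin{equation}
\Lambda\ge\|S\|_1^2\ge dF,
\label{eq:iso}
\end{equation}
and clearly $\Lambda\ge1$.

\subsection{A majorization relation}

Let $s_1\ge s_2\ge\cdots$ and $\sigma_1\ge\sigma_2\ge\cdots$ be the singular
values of $X$ and $S$, padded with zeros, and put
\begin{equation}
t_j=\sigma_{2j-1}+\sigma_{2j},\qquad
\delta=\tfrac12\left(\|X\|_1-\|S\|_1\right)\ge0 .
\end{equation}
We claim that
\begin{equation}
(s_1,s_2,s_3,\ldots)\prec(t_1+\delta,\,t_2+\delta,\,t_3,\,t_4,\ldots),
\label{eq:major}
\end{equation}
where $\prec$ denotes majorization. Both sequences are nonincreasing and sum
to $\|X\|_1$, so only their partial sums have to be compared.

Let $X_k$ consist of the $k$ leading terms of a singular value decomposition of
$X$, and let $S_k=(X_k+X_k^T)/2$. Mirsky's theorem~\cite{Mirsky} states that
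$\sum_i|\sigma_i(A)-\sigma_i(B)|\le\|A-B\|_1$ for the decreasingly ordered
singular values of any two matrices of the same size. Hence
\begin{equation}
\sum_i|\sigma_i-\sigma_i(S_k)|\le\|X-X_k\|_1=\sum_{i>k}s_i .
\label{eq:Mirsky}
\end{equation}
Since $S_k$ has rank at most $2k$, the left-hand side is at least
$\sum_{j>k}t_j$. This gives
\begin{equation}
\sum_{i\le k}s_i\le\sum_{j\le k}t_j+2\delta,
\end{equation}
which is the required inequality for $k\ge2$.

For $k=1$ we use the fact that symmetrization preserves the trace norm of a
rank-one matrix. To see this, write $X_1=s_1uv^T$ with unit vectors $u$ and
$v$. After a unitary congruence $X_1\mapsto UX_1U^T$ and a change of phase, we
may take $u=(1,0,\ldots,0)^T$ and $v=(\cos\theta,\sin\theta,0,\ldots,0)^T$.
Then $S_1$ is real symmetric, and its eigenvalues on the first two coordinates
are $s_1(\cos\theta\pm1)/2$. Thus $\sigma_1(S_1)+\sigma_2(S_1)=s_1$, and
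Eq.~(\ref{eq:Mirsky}) yields
\begin{equation}
(s_1-t_1)+\sum_{j>1}t_j\le\sum_{i>1}s_i .
\end{equation}
This is equivalent to $s_1\le t_1+\delta$, and Eq.~(\ref{eq:major}) is proved.

The sum of squares is monotone under majorization, and
$t_1+t_2\le\|S\|_1$. Therefore
\begin{equation}
1=\sum_is_i^2\le\sum_jt_j^2+2\delta\|S\|_1+2\delta^2 .
\end{equation}
On the other hand,
\begin{equation}
\Lambda=\|S\|_1^2+4\delta\|S\|_1+4\delta^2 .
\end{equation}
Subtracting twice the first relation from the second eliminates $\delta$:
\begin{equation}
\Lambda\ge2+\|S\|_1^2-2\sum_jt_j^2 .
\label{eq:key}
\end{equation}

Now $t_j^2\le2(\sigma_{2j-1}^2+\sigma_{2j}^2)$, so that
$\sum_jt_j^2\le2(1-W)$. Together with $\|S\|_1^2\ge\sum_jt_j^2$,
Eq.~(\ref{eq:key}) recovers the bound $\Lambda\ge2W$ of Ref.~\cite{LCOK}.
Together with $\|S\|_1^2\ge dF$, it gives
\begin{equation}
\Lambda\ge dF+4W-2 .
\end{equation}

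If $d$ is odd, then $\sigma_d$ is paired with zero. Hence
$\sum_jt_j^2\le2(1-W)-\sigma_d^2$, and
\begin{equation}
\Lambda\ge dF+4W-2+2\sigma_d^2 .
\label{eq:odd}
\end{equation}
By Eq.~(\ref{eq:iso}), the mean $m$ and the variance $V$ of
$\sigma_1,\ldots,\sigma_d$ satisfy
\begin{equation}
m\ge\sqrt{\frac Fd},\qquad V=\frac{1-W}{d}-m^2\le\frac{1-W-F}{d}.
\end{equation}
The Cauchy--Schwarz inequality applied to
$m-\sigma_d=\sum_{i<d}(\sigma_i-m)$ gives Samuelson's inequality
$\sigma_d\ge m-\sqrt{(d-1)V}$. It follows that $2\sigma_d^2\ge\kappa$. Thus
$\Lambda$ is at least the last entry of Eq.~(\ref{eq:L}) in every dimension.

\subsection{Principal minors}

The two entries containing $D$ follow from the $2\times2$ minors of $X$, whose
connection with the negativity is discussed in Ref.~\cite{ETS}. The matrix
$X\wedge X$ has singular values $s_is_j$ $(i<j)$, and its diagonal entries are
the principal minors of $X$. The moduli of the diagonal entries of a matrix sum
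to at most its trace norm, so
\begin{equation}
\Lambda-1=2\sum_{i<j}s_is_j
\ge\sum_{k\ne l}|X_{kk}X_{ll}-X_{kl}X_{lk}|\ge|\alpha-\beta|,
\label{eq:minors}
\end{equation}
where $\alpha=\sum_{k\ne l}|X_{kk}X_{ll}|$ and
$\beta=\sum_{k\ne l}|X_{kl}X_{lk}|$. We have
\begin{align}
\sum_{k\ne l}X_{kk}X_{ll}^*&=dF-D,\nonumber\\
\sum_{k\ne l}X_{kl}X_{lk}^*&=1-2W-D .
\end{align}
These identities and $2|xy|\le|x|^2+|y|^2$ imply
\begin{align}
D-dF&\le\alpha\le(d-1)D,\nonumber\\
1-2W-D&\le\beta\le1-D .
\end{align}
Using $\alpha-\beta$ in Eq.~(\ref{eq:minors}) we obtain $\Lambda\ge2D-dF$, and
using $\beta-\alpha$ we obtain $\Lambda\ge2-2W-dD$. This finishes the proof of
Eq.~(\ref{eq:lower}).

\section{Entanglement for symmetric states}\label{Sec:symmetric}

We use the symmetry method~\cite{TV,VollbrechtW} in the following form. Suppose
that twirling over a compact group of local unitaries maps an ensemble of pure
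states to $\rho$. The orbits of its members then form a decomposition of $\rho$
with the same average of $\|X\|_1^2$, and this average bounds $\Lambda(\rho)$
from above. So an ensemble only has to reproduce the invariant parameters of
$\rho$. For each state we shall find one whose average is an entry of the lower
bound.

\subsection{Hyperoctahedral states}

Sign changes remove every matrix element $\bra{ij}\rho\ket{kl}$ in which some
index occurs an odd number of times, and permutations equalize the remaining
elements of each type. The twirl over signed permutations therefore maps any
state with parameters $W,F,D$ to
\begin{align}
\rho_{W,F,D}={}&F\Phi+\frac{D-F}{d-1}(Q-\Phi)\nonumber\\
&+\frac{2(1-W-D)}{d(d-1)}\Pi_++\frac{2W}{d(d-1)}\Pi_- .
\label{eq:states}
\end{align}

We first note that $D$ can often be adjusted at no cost. Suppose that every
member of an ensemble has a {\em real} symmetric part $S$. A real orthogonal
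congruence $X\mapsto OXO^T$ preserves $W$, $F$, and $\|X\|_1$. It can make $S$
diagonal, in which case $D=1-W$. By the Schur--Horn theorem~\cite{Horn} it can
also make the diagonal of $S$ constant, in which case $D=F$. Applying either
choice to every member and mixing the two resulting ensembles, we reach every
$D\in[F,1-W]$. For such ensembles it suffices to match $W$ and $F$.

We now distinguish three ranges of $dF$. Below,
$\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$ and $\ket{y_\pm}=(\ket0\pm i\ket1)/\sqrt2$.

(i) {\em $dF>2-2W$.} Put $h=1-W$, $n=\lfloor d/2\rfloor$, and
$c=\sqrt{\kappa/2}$. Note that $h\ge F>0$. There exist
$\tau_1,\ldots,\tau_n\ge0$ such that
\begin{equation}
c+\sum_j\tau_j=\sqrt{dF},\qquad c^2+\frac12\sum_j\tau_j^2=h .
\label{eq:tau}
\end{equation}
Indeed, if $c=0$ then $dF\le2nh$. This follows from $F\le h$ for even $d$, and
from Eq.~(\ref{eq:kappa}) for odd $d$. Thus $dF/(2h)$ lies in $[1,n]$, which is
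the range of $(\sum_j\tau_j)^2/\sum_j\tau_j^2$. If $c>0$, then $d=2n+1$, and
substitution shows that Eq.~(\ref{eq:tau}) is solved by
\begin{equation}
\tau_1=\cdots=\tau_n=\frac{2}{\sqrt d}
\left(\sqrt F+\sqrt{\frac{h-F}{d-1}}\right).
\end{equation}

For $0\le\lambda\le1$, consider the unnormalized vector
\begin{equation}
Y_\lambda=\bigoplus_{j=1}^n\frac{\tau_j}{2}
\begin{pmatrix}1&i\lambda\\-i\lambda&1\end{pmatrix}\oplus(c),
\end{equation}
where the last block is omitted for even $d$. This matrix is positive
semidefinite, so $\|Y_\lambda\|_1^2=(\tr Y_\lambda)^2=dF$. Its symmetric part
is real and has squared norm $h$, and
\begin{equation}
\|Y_\lambda\|_2^2=h+\lambda^2(h-c^2).
\end{equation}
If $W\le h-c^2$, some $\lambda$ makes $Y_\lambda$ a unit vector. It has the
required $W$ and $F$, and hence $\Lambda\le dF$.

If $W>h-c^2$, we take the normalized $Y_1$ with probability
$\|Y_1\|_2^2=2h-c^2$, and the singlet $\ket{\Psi_{01}^-}$ with the remaining
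probability $p=2W-1+c^2$. The singlet has $S=0$ and $\|X\|_1^2=2$. The ensemble
therefore has the required $W$ and $F$, and
\begin{equation}
\Lambda\le dF+2p=dF+4W-2+\kappa .
\end{equation}

(ii) {\em $1-2W\le dF\le2-2W$.} The following five states have real symmetric
parts:
\begin{equation}
\begin{array}{c|c|c|c}
 &\text{state}&(W,dF)&\|X\|_1^2\\ \hline
P_1&\ket{\Psi_{01}^-}&(1,0)&2\\
P_2&\ket{01}&(1/2,0)&1\\
P_3&\ket{00}&(0,1)&1\\
P_4&(\ket{00}+\ket{11})/\sqrt2&(0,2)&2\\
P_5&\ket{y_+}\ket{y_-}&(1/2,1)&1
\end{array}
\end{equation}
The present range is the quadrilateral $P_1P_2P_3P_4$, which is the union of
the triangles $P_1P_2P_5$, $P_2P_3P_5$, and $P_3P_4P_5$. At the vertices of
these triangles, $\|X\|_1^2$ agrees with $2W$, $1$, and $dF$, respectively.
Mixing the vertices gives the same affine functions as upper bounds on the
triangles.

(iii) {\em $dF\le1-2W$.} Here we keep track of $D$. The pair $(W,dF)$ lies in
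the triangle with vertices $(1/2,0)$, $(0,1)$, and $(0,0)$. With
$\ket u=\sum_k\ket k/\sqrt d$ and $\ket v=\sum_ke^{i\pi k/d}\ket k/\sqrt d$,
we have two product states over each vertex:
\begin{equation}
\begin{array}{c|cc|cc}
(W,dF)&\text{lower}&D&\text{upper}&D\\ \hline
(1/2,0)&\ket{01}&0&\ket+\ket-&1/2\\
(0,1)&\ket u\ket u&1/d&\ket{00}&1\\
(0,0)&\ket v\ket v&1/d&\ket{y_+}\ket{y_+}&1/2
\end{array}
\end{equation}
Their mixtures fill the range $(1-2W)/d\le D\le(1+dF)/2$, where consequently
$\Lambda=1$.

The range $F\le D\le(1-2W)/d$ is the tetrahedron spanned by the three lower
states and $\ket{\Psi_{01}^+}$, which has $W=F=D=0$ and $\|X\|_1^2=2$. At all
four vertices $\|X\|_1^2=2-2W-dD$.

The range $(1+dF)/2\le D\le1-W$ is the tetrahedron spanned by the three upper
states and $(\ket{00}-\ket{11})/\sqrt2$, which has $W=F=0$, $D=1$, and
$\|X\|_1^2=2$. At all four vertices $\|X\|_1^2=2D-dF$.

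In every case $\Lambda$ is bounded from above by one of the entries of
Eq.~(\ref{eq:L}). Combining this with Eq.~(\ref{eq:lower}), we obtain
\begin{equation}
\Nm(\rho_{W,F,D})=\frac{L(W,F,D)-1}{d-1}
\label{eq:main}
\end{equation}
for all $d\ge2$ and all admissible $W$, $F$, and $D$.

We next compare this with the original negativity. Partial transposition fixes
$I$ and $Q$, and exchanges the swap operator $I-2\Pi_-$ with $d\Phi$. It thus
exchanges $1-2W$ with $dF$ in Eq.~(\ref{eq:states}), and summing the negative
weights gives
\begin{align}
(d-1)\mathcal{N}={}&(dF-1)_++(2D-dF-1)_+\nonumber\\
&+\frac2d(2W-1)_++\frac2d(1-2W-dD)_+ .
\label{eq:neg}
\end{align}
On the axisymmetric states, where $D=1-2W$, Eq.~(\ref{eq:L}) reduces to
$\max\{1,dF,2D-dF\}$, and the two measures coincide. On the phase-permutation
Werner states, where $D=dF$, we find
\begin{equation}
\Nm=\frac{\max\{0,\ 2W-1,\ 1-2W-dD\}}{d-1}=\frac d2\,\mathcal{N}.
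\end{equation}
The third entry covers the region of this family that was left open in
Ref.~\cite{GG}.

\subsection{Orthogonally invariant states}

The $O\otimes O$-invariant states $\rho_{W,F}$ are the hyperoctahedral states
with $D=[dF+2(1-W)]/(d+2)$. For these,
\begin{equation}
2D-dF=2-2W-dD=\frac{4(1-W)-d^2F}{d+2}\le1 .
\end{equation}
Therefore, on the whole triangle $W,F\ge0$, $W+F\le1$,
\begin{equation}
\Lambda(\rho_{W,F})=\max\{1,\ dF,\ 2W,\ dF+4W-2+\kappa\}.
\label{eq:OO}
\end{equation}
The two formulae of Ref.~\cite{LCOK} are the restrictions of this one to two
line segments.

In particular, if $W>1/2$ and $dF>2-2W$, then
\begin{equation}
\Nm(\rho_{W,F})=\frac{(dF-1)+2(2W-1)+\kappa}{d-1}.
\label{eq:regionC}
\end{equation}
This is strictly larger than both the isotropic value with the same $F$ and the
Werner value with the same $W$. No reduction to those two families can
therefore yield it. For odd $d$ the function is not even piecewise affine.

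As an example, let $d\ge3$, $F=1/d$, and $W=1-1/d$, so that $\rho_{W,F}$ is a
mixture of $\Phi$ and the antisymmetric state. Then
\begin{equation}
(d-1)\Nm=2\left(1-\frac2d\right)+\kappa,
\end{equation}
with $\kappa=2/d^2$ for odd $d$. For the same quantity, the isotropic bound
gives $0$, the Werner bound gives $1-2/d$, and Eq.~(\ref{eq:neg}) gives
$(2/d)(1-2/d)$. The CREN is thus at least twice the best of these bounds, and
at least $d$ times the original negativity.

\subsection{Symplectically invariant states}

Let $d\ge4$ be even, and put
\begin{equation}
\ket\omega=\sqrt{\frac2d}\sum_{j=0}^{d/2-1}\ket{\Psi^-_{2j,2j+1}},\qquad
G=\bra\omega\rho\ket\omega .
\end{equation}
The unitaries $U$ with $U\otimes U\ket\omega=\ket\omega$ form the compact
symplectic group. The invariant states $\varrho_{W,G}$ are the combinations of
$I$, $\Pi_-$, and $\ket\omega\bra\omega$, and are parametrized by
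$0\le G\le W\le1$~\cite{Korbicz,Park}.

Here the necessary lower bounds are already available. We have $\Lambda\ge2W$,
and $\Lambda\ge dG$ because $\ket\omega$ is maximally entangled. In addition,
Breuer~\cite{Breuer} proved that every pure state satisfies
$dG-2W\le\sum_{i\ne j}s_is_j$, so that $\Lambda\ge1+dG-2W$ for all states. We
show that these bounds are together exact.

With $\ket\chi=\sqrt{2/d}\sum_j\ket{2j,2j+1}$, consider the states
\begin{equation}
\begin{array}{c|c|c|c}
 &\text{state}&(W,dG)&\|X\|_1^2\\ \hline
R_1&\ket{00}&(0,0)&1\\
R_2&\ket{02}&(1/2,0)&1\\
R_3&\ket{01}&(1/2,1)&1\\
R_4&\ket\chi&(1/2,d/2)&d/2\\
R_5&\ket{\Psi_{02}^-}&(1,0)&2\\
R_6&\ket{\Psi_{01}^-}&(1,2)&2\\
R_7&\ket\omega&(1,d)&d
\end{array}
\end{equation}
The parameter triangle is the union of the polygons $R_1R_2R_3$, $R_1R_3R_4$,
$R_2R_5R_6R_3$, and $R_3R_6R_7R_4$. At their vertices $\|X\|_1^2$ agrees with
$1$, $1+dG-2W$, $2W$, and $dG$, respectively. Hence
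\begin{equation}
\Nm(\varrho_{W,G})=\frac{\max\{0,\ dG-1,\ 2W-1,\ dG-2W\}}{d-1}.
\label{eq:Sp}
\end{equation}

Up to a local unitary, partial transposition exchanges $1-2W$ with
$dG$~\cite{Breuer}. The PPT states are therefore those with $W\le1/2$ and
$2(1-2W)\le d(1-dG)$. On this set
\begin{equation}
\Nm(\varrho_{W,G})=\frac{(dG-2W)_+}{d-1},\qquad
\mathcal{N}(\varrho_{W,G})=0 .
\end{equation}
This gives the exact CREN of a two-parameter set of bound entangled states in
each even dimension $d\ge4$. The largest value is $(d-2)/[(d-1)(d+2)]$,
attained at $W=G=1/(d+2)$.

\section{Conclusions}\label{Sec:Conclusion}

We have determined the CREN of all hyperoctahedral states in every dimension,
with explicit optimal ensembles. The formula extends the isotropic and Werner
formulae of Ref.~\cite{LCOK} from two line segments to a tetrahedron. For this
measure, it settles both region C of the orthogonally invariant states and the
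open region of the phase-permutation Werner states. It is also a lower bound
for an arbitrary state in any choice of local bases, and no larger bound can be
drawn from $W$, $F$, and $D$ alone. For symplectically invariant states we
showed that Breuer's bound, together with the isotropic and Werner bounds, is
exact, also on the bound entangled states.

The main new tool is the majorization relation in Eq.~(\ref{eq:major}). It
constrains the Schmidt coefficients themselves rather than their squares, which
is what suits it to the CREN. We have not determined the entanglement of
formation in region C, and that problem remains open.

\end{document}
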